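\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\BF}{\mathcal B}
\newcommand{\EF}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PF}{\mathcal P}
\newcommand{\Ctop}{\mathcal C_{\mathrm{top}}}
\newcommand{\Calg}{\mathcal C_{\mathrm{alg}}}

\newenvironment{txteq}
  {\begin{equation}\begin{minipage}[c]{0.85\textwidth}\em}
  {\end{minipage}\end{equation}\ignorespacesafterend}

\title{Orthogonality and minimality\\ in locally finite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $3$-connected locally finite graph, orthogonality to the topological cycle
space, the algebraic cycle space or the cut space can be tested on the minimal
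nonzero elements of that space. This is a theorem of Diestel and Pott.

We give a short proof of it, and of their stronger version for $2$-connected
graphs. The proof uses one lemma on disjoint paths, which is a direct
application of Menger's theorem, together with the star-comb lemma.
\end{abstract}

\section{Introduction}

Throughout this note, $G=(V,E)$ is a connected, locally finite, simple graph,
and $\EF$ is the $\F_2$-vector space of all subsets of~$E$. Two such subsets
are \emph{orthogonal} if the number of their common edges is finite and even.
For $\FF\sub\EF$ we write $\FF^\perp$ for the collection of edge sets
orthogonal to all members of~$\FF$. Terms left undefined are explained
in~\cite{Book,Survey}.

Diestel and Pott~\cite{DP} studied six subspaces of~$\EF$ and asked, for each
of them, whether orthogonality to its $\sub$-minimal nonzero elements implies
orthogonality to the entire space. Three of the six consist of finite sets: the
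finite-cycle space, the space of finite cuts, and the space of cuts with a
finite side. For these the answer is yes since, by induction on its size, each
element is a finite disjoint union of minimal ones. The other three are as
follows.

The \emph{topological cycle space} $\Ctop$ consists of the thin sums of
\emph{topological circuits}, the edge sets of circles in the Freudenthal
compactification $|G|$. (A sum is \emph{thin} if each edge occurs in only
finitely many terms.) Its minimal nonzero elements are these circuits
\cite[Chapter~8]{Book}. The \emph{algebraic cycle space} $\Calg$ consists of the
edge sets that have even degree at every vertex. Its minimal nonzero elements
are the edge sets of finite cycles and of double rays. The \emph{cut space}
$\BF$ consists of all the cuts of~$G$. Its minimal nonzero elements are the
\emph{bonds}, the nonempty cuts whose two sides are both connected.

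The following result settled a problem posed in~\cite{Survey}.

\begin{theo}[Diestel and Pott {\cite[Theorem~3]{DP}}]\label{main}
Let $G$ be $3$-connected and $\FF\in\{\Ctop,\Calg,\BF\}$. Then $\FF^\perp$
contains every edge set that is orthogonal to all the minimal nonzero elements
of~$\FF$.
\end{theo}

Examples in~\cite{DP} show that $2$-connectedness is not enough for any of the
three spaces. It does suffice, however, together with suitable conditions on
the ends. For an end $\omega$ and a finite set $S\sub V$, let $C(S,\omega)$
denote the component of $G-S$ in which the rays of $\omega$ have their tails.
An end has \emph{vertex-degree at least~$k$} if it contains $k$ disjoint rays.
A \emph{$k$-fan} from a vertex $v$ to a ray $R$ consists of $k$ nontrivial paths
that start at~$v$, are otherwise disjoint, and end on~$R$. Following~\cite{DP},
we call $\omega$ \emph{$k$-padded} if for each ray $R\in\omega$ there is a
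finite set $S$ such that all the vertices of $C(S,\omega)$ send $k$-fans to~$R$
in~$G$. We shall prove the theorem in this form:

\begin{theo}\label{general}
Let $G$ be connected and locally finite, and let $F,D\sub E$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Suppose that all ends of $G$ are $2$-padded and have vertex-degree at
least~$3$. If $F$ is orthogonal to every topological circuit, then
$F\in\Ctop^\perp$.
\item Suppose that all ends of $G$ are $2$-padded and have vertex-degree at
least~$3$. If $F$ is orthogonal to the edge set of every finite cycle and every
double ray, then $F\in\Calg^\perp$.
\item Suppose that all ends of $G$ are $3$-padded and have vertex-degree at
least~$2$. If $D$ is orthogonal to every bond, then $D\in\BF^\perp$.
\end{enumerate}
\end{theo}

In a $k$-connected locally finite graph, every end is $k$-padded by Menger's
theorem, and every end has vertex-degree at least~$k$ by a theorem of
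Halin~\cite{Halin}. Taking $k=3$, we see that Theorem~\ref{general} implies
Theorem~\ref{main}. Taking $k=2$, we see that it implies the stronger result
\cite[Theorem~4]{DP}, in which $G$ is $2$-connected and the ends are assumed
only to have vertex-degree at least~$3$ in (i) and~(ii), and only to be
$3$-padded in~(iii).

We keep the overall plan of~\cite{DP}: if the given edge set is infinite, link
its edges or cycles disjointly to rays of some end, and use these links to
build a minimal element that meets the set infinitely. Our double ray in
(i) and~(ii) is essentially the one constructed there for~(ii). The
decomposition of $D$ into cycles in~(iii) is also from~\cite{DP}, as is the idea
that one of three paths leaving a cycle can be spared.

What changes are the two long parts of that proof. First, the disjoint links
are obtained in \cite[Lemmas~5 and~6]{DP} by induction on~$k$ and an analysis
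of how infinitely many small separators can lie relative to each other. We
obtain them by observing that fewer than $k$ vertices cannot meet each of $k$
disjoint connected separators. (Nested separators around an end are, of course,
a standard device.) Second, the bond in~(iii) is obtained in~\cite{DP} by two
successive infinite constructions: one reroutes a pair of rays again and again,
the other grows a pair of combs on the limit rays. We replace both by one
application of the star-comb lemma in a contraction minor.

A related result, which we shall not need, is due to
Georgakopoulos~\cite[Lemma~9.2]{Geo}: in a $2$-connected locally finite graph,
every infinite vertex set has an infinite subset that lies on a ray.

\section{Finding disjoint paths near an end}

We use two textbook results. The first is Menger's theorem for finite~$k$, which
holds in all graphs: if no set of fewer than $k$ vertices meets every
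$X$--$Y$ path, then there are $k$ disjoint $X$--$Y$ paths. As usual, an
$X$--$Y$ path has only its first vertex in~$X$ and only its last vertex in~$Y$,
and it may be trivial.

The second concerns combs. A \emph{comb} is the union of a ray, its
\emph{spine}, and infinitely many disjoint finite paths, possibly trivial, each
of which meets the spine in just its first vertex. The last vertices of these
paths are its \emph{teeth}. Note that every tooth has degree at most~$2$ in the
comb. For locally finite graphs, the star-comb lemma reads as follows.

\begin{lem}[{\cite[Lemma~8.2.2]{Book}}]\label{comb}
For every infinite set $U$ of vertices in a connected locally finite graph, that
graph contains a comb whose teeth all lie in~$U$.
\end{lem}

A sequence of finite subgraphs of $G$ \emph{converges} to an end $\omega$ if
each $C(S,\omega)$ contains almost all of them, that is, all but finitely many.
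We note:
\begin{txteq}\label{converge}
Every infinite set of edges, or of edge-disjoint finite cycles, contains an
infinite sequence of distinct members that converges to an end.
\end{txteq}
Indeed, every vertex lies in only finitely many members, so we can pick distinct
vertices from infinitely many of them. Take a comb with teeth among these
vertices, and let $\omega$ be the end of its spine. For each finite~$S$, almost
all the teeth lie in $C(S,\omega)$ and almost all the members avoid~$S$. Hence
the members from which the teeth were picked converge to~$\omega$.

The following lemma will supply the paths for all three parts of
Theorem~\ref{general}.

\begin{lem}\label{paths}
Let $R$ be a ray in a $k$-padded end $\omega$ of~$G$, and let $H_1,H_2,\dots$ be
finite subgraphs of order at least~$k$ that converge to~$\omega$. Then we can
choose, for infinitely many~$i$, a set $\PF_i$ of $k$ disjoint $H_i$--$R$ paths
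so that the graphs $H_i\cup\bigcup\PF_i$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $S\sub V$ be finite. We show that, for all large~$i$, the graph
$K_0:=C(S,\omega)$ contains both $H_i$ and $k$ disjoint $H_i$--$R$ paths. The
lemma then follows by letting $S$ consist, at each step, of the vertices used so
far.

For $j=1,\dots,k$ in turn, choose a finite connected set $Z_j\sub V(K_{j-1})$
that meets $R$ and contains every vertex of $K_{j-1}$ with a neighbour
outside~$K_{j-1}$, and put $K_j:=C(S\cup Z_1\cup\dots\cup Z_j,\omega)$. Such a
set $Z_j$ exists because $K_{j-1}$ is connected, contains a tail of~$R$, and
sends only finitely many edges to the rest of~$G$. Since
$K_j\sub K_{j-1}-Z_j$, the sets $Z_1,\dots,Z_k$ are disjoint.

For all large $i$, the graph $H_i$ lies in $K_k$ and each of its vertices sends
a $k$-fan to~$R$. Consider any set $Y$ of fewer than $k$ vertices. It misses
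some vertex $v$ of~$H_i$, hence some path $P$ of a $k$-fan from $v$ to~$R$, and
it misses some~$Z_j$. Follow $P$ from $v$ until it first hits $R$ or~$Z_j$. Up to
this point $P$ lies in $K_{j-1}\sub K_0$, as it can leave $K_{j-1}$ only from a
vertex of~$Z_j$. If we have not yet reached~$R$, continue to $R$ inside~$Z_j$.
Thus $K_0-Y$ contains a path from $H_i$ to~$R$, and Menger's theorem in $K_0$
gives the $k$ paths required.
\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{general}}

We have seen that Theorem~\ref{main} follows from Theorem~\ref{general}, so we
prove the latter. We treat (i) and~(ii) together, and first show that their
common assumption on $G$ has the following consequence.
\begin{txteq}\label{doubleray}
Every infinite set $F\sub E$ has infinitely many edges on some double ray whose
tails all lie in one end.
\end{txteq}

By~\eqref{converge}, there are distinct edges $e_1,e_2,\ldots\in F$ converging
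to an end~$\omega$. Let $R_1,R_2,R_3$ be disjoint rays in~$\omega$, and let $W$
be their union. Apply Lemma~\ref{paths} with $k=2$ to the edges $e_i$ and the
ray~$R_1$, and stop each of the resulting paths at its first vertex in~$W$.
After passing to a subsequence, this extends the edges $e_i$ to disjoint
paths~$P_i$, each meeting $W$ in exactly its two endvertices.

Passing to a further subsequence and renaming the rays, we may assume that
either every $P_i$ has both endvertices on~$R_1$, or every $P_i$ joins $R_1$
to~$R_2$. As the $P_i$ are disjoint, we may also assume that, on each ray, the
endvertices of $P_i$ precede those of~$P_{i+1}$. In the first case, replace the
segment of $R_1$ between the endvertices of $P_i$ by~$P_i$, for every~$i$. In the
second case, run along $P_1$ from $R_1$ to~$R_2$, along $R_2$ to~$P_2$, along
$P_2$ back to~$R_1$, along $R_1$ to~$P_3$, and so on. Either way we obtain a ray
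$Q$ that contains all the $e_i$ and avoids~$R_3$. It meets $R_1$ infinitely
often, so $Q\in\omega$. Any $Q$--$R_3$ path, together with the tails of $Q$ and
$R_3$ that start at its endvertices, is a double ray as required
for~\eqref{doubleray}.

Such a double ray forms a circle in $|G|$ together with its end. Its edge set is
therefore orthogonal to $F$ in both (i) and~(ii). So \eqref{doubleray} implies
that $F$ is finite.

For~(i), let $C\in\Ctop$ be a thin sum of circuits~$C_j$. Only finitely many of
these meet the finite set~$F$, and so
$|F\cap C|\equiv\sum_j|F\cap C_j|\equiv 0\pmod 2$.

For~(ii), let $C\in\Calg$. Every edge $e=uv\in C$ lies on a finite cycle or a
double ray in $(V,C)$. For if it lies on no cycle, then $u$ and $v$ belong to
distinct components of $(V,C\sm\{e\})$. Each of these has exactly one vertex of
odd degree, so it is infinite and contains a ray starting at that vertex. (This
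also justifies our description of the minimal elements of~$\Calg$.) If
$e\in F\cap C$, then deleting the edges of this cycle or double ray from $C$
leaves an element of $\Calg$ and reduces $|F\cap C|$ by a positive even number.
By induction, $|F\cap C|$ is even.

\medskip

For the proof of~(iii) we shall find all our bonds in the following way.
\begin{txteq}\label{bond}
For any two disjoint nonempty connected sets $X,Y\sub V$ there is a bond
$E(A,B)$ with $X\sub A$ and $Y\sub B$ all whose edges have an endvertex in~$X$.
\end{txteq}
To see this, let $B$ be the vertex set of the component of $G-X$ containing~$Y$.
Then $A:=V\sm B$ is connected too, since every other component of $G-X$ has a
neighbour in~$X$.

Let $D$ be orthogonal to every bond. Then every edge $e=uv\in D$ lies on a
finite cycle in $(V,D)$. Otherwise the component of $(V,D\sm\{e\})$ containing
$u$ has a vertex set $X$ with $v\notin X$, and \eqref{bond} with $Y=\{v\}$ gives
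a bond whose only edge in $D$ is~$e$. Since a finite cycle meets every cut
evenly, deleting its edges from $D$ leaves a set that is still orthogonal to
every bond, and we can repeat the argument. If this process ends, then $D$ is a
finite sum of edge sets of finite cycles, and $D\in\BF^\perp$ as claimed.

Suppose it does not end. By~\eqref{converge} there are edge-disjoint finite
cycles $C_1,C_2,\dots$ in $(V,D)$ that converge to an end~$\omega$. Take two
disjoint rays in~$\omega$, and use \eqref{bond} to find a bond $E(A,B)$ that has
one of them on each side. This bond meets $D$ finitely, so almost every $C_i$
lies within one side. Passing to a subsequence, we may assume by symmetry that
all the $C_i$ lie in $G[A]$.

Apply Lemma~\ref{paths} with $k=3$ to the cycles $C_i$ and the ray in $G[B]$, and
keep only those $C_i$ for which it provides paths. Stop each path just before
its first vertex in~$B$. This equips every $C_i$ with three \emph{legs}: disjoint
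paths in $G[A]$, possibly trivial, that meet $C_i$ in just their first vertex
and end at a neighbour of~$B$. Let $X_i$ be the union of $C_i$ and its legs. The
graphs $X_i$ are finite, connected and pairwise disjoint. Moreover, since a
cycle stays connected when one vertex is deleted,
\begin{txteq}\label{leg}
$X_i-L$ is connected for each of the three legs $L$ of~$C_i$.
\end{txteq}

In $G[A]$, contract every $X_i$ to a vertex~$x_i$. The resulting graph is
connected and locally finite, so by Lemma~\ref{comb} it contains a comb $T$ whose
set of teeth is $\{x_i\mid i\in I\}$ for some infinite set~$I$. Represent each
edge of $T$ by one corresponding edge of~$G$. For $i\in I$, the tooth $x_i$ has
degree at most~$2$ in~$T$, so some leg $L_i$ of $C_i$ is incident with none of
these edges.

Now expand~$T$, replacing each tooth $x_i$ by $X_i-L_i$ and every other vertex
$x_j$ of $T$ by~$X_j$. By~\eqref{leg}, this gives a connected subgraph $T'$ of
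$G[A]$. It is disjoint from the set
\[
B':=B\cup\bigcup_{i\in I}V(L_i),
\]
which is connected too, because every leg ends at a neighbour of~$B$.
By~\eqref{bond}, some bond separates $T'$ from~$B'$. For each $i\in I$, the cycle
$C_i$ has one vertex in $B'$ and its other vertices in~$T'$, so it has an edge in
this bond. The bond thus contains infinitely many edges of~$D$, a contradiction.
\qed

\end{document}
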